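\documentclass[11pt]{amsart}
\usepackage{amsthm, amsfonts, amssymb, amsmath}
\usepackage[T1]{fontenc}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}{Example}
\newtheorem{defn}{Definition}
\newtheorem*{rem}{Remark}

\begin{document}
\title{Null subsets of prime fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study subsets of $\F_p$ whose nullity is a positive proportion of $p$. We prove that they are uniform in every Gowers norm, and that the ratio of the nullity to $p$ has only countably many limit points. Similar results hold for R\'edei's fully reducible lacunary polynomials, and for all polynomials of degree at most $(1-\eps)p$ with boundedly many values. The key fact is that such a polynomial satisfies a differential equation of bounded order, and that this equation alone determines its asymptotic degree and value distribution.
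\end{abstract}

\maketitle

\section{Introduction}
Let $p$ be a prime, and let $A\subseteq\F_p$ be non-empty. Following Nica \cite{Ni}, call $A$ \emph{$\lambda$-null} if the $\lambda$ coefficients that follow the leading one in $\prod_{a\in A}(X-a)$ all vanish. The largest such $\lambda\leq |A|$ is the \emph{nullity} $\lambda(A)$. Three basic questions are:
\begin{itemize}
\item[$\bullet$] which numbers occur as nullities?
\item[$\bullet$] which sizes can a set of high nullity have?
\item[$\bullet$] how is such a set placed in $\F_p$, and what do its sumsets look like?
\end{itemize}
Nica showed that nullity relaxes the degree hypothesis in the Combinatorial Nullstellensatz, and he proposed it as a measure of structure. The classical evidence for this view comes from the theory of lacunary polynomials.

\begin{thm}[R\'edei \cite{Re}]
Assume that $X^p+g(X)$ splits into linear factors over $\F_p$, where $1\leq\deg g<p$. Then either $g=-X$, or $\deg g\geq (p+1)/2$.
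\end{thm}

R\'edei's theorem settles the case of nullity at least $(p-1)/2$. Bir\'o \cite{Bi} went further: exceptional cases aside, a polynomial with two values on $\F_p^*$ has degree at least $\frac34(p-1)$. This accounts for nullity above $p/4$. Kiss, Mark\'o, Nagy and Somlai \cite{KMNS} classify, for large $p$, the polynomials of degree $(p-1)/2$ whose values add up to $p$. These results concern particular thresholds. For nullity $\eps p$ with $\eps>0$ arbitrary, the only result we know of is a count. The recent list-recovery theorems for Reed--Solomon codes \cite{BCPZZ, Je} imply that there are at most $p^{O_\eps(1)}$ such sets.

In this paper we treat every $\eps>0$. The three theorems below are consequences of a general rigidity theorem (Theorem~\ref{thm: rigid}). Limit points and $o(\cdot)$ terms refer to $p\to\infty$, with the other parameters fixed.

\begin{thm}[Null sets are uniform]\label{thmU}
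Let $\eps>0$ and $m\geq 2$. If $A\subseteq\F_p$ has $\lambda(A)\geq\eps p$, then the Gowers norm $\|1_A-|A|/p\|_{U^m}$ is $o(1)$, uniformly in $A$. In particular, $A$ is equidistributed in intervals, it contains the expected number of arithmetic progressions of any fixed length, and
\[|A+B|=p-o(p)\]
for every $B\subseteq\F_p$ with $|B|\geq \eps p$.
\end{thm}

\begin{thm}[Nullity is quantized]\label{thmN}
The limit points of $\lambda(A)/p$, for $A\subseteq \F_p$, form a countable compact set. In particular, only $o(p)$ integers occur as nullities of subsets of $\F_p$. For each $\eps>0$, the limit points of $|A|/p$ subject to $\lambda(A)\geq\eps p$ form a countable compact set as well.
\end{thm}

\begin{thm}[Lacunary polynomials]\label{thmL}
Consider the polynomials $X^p+g(X)$ that split into linear factors over $\F_p$, where $1\leq\deg g<p$. The limit points of $(\deg g)/p$ form a countable compact set. If $\deg g\leq(1-\eps)p$, then the set of roots is uniform in every Gowers norm.
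\end{thm}

For cosets of multiplicative subgroups, the conclusion of Theorem~\ref{thmU} follows from Weil's bounds for character sums. Here no algebraic description of $A$ is assumed. Theorems~\ref{thmN} and~\ref{thmL} show that the gaps found by R\'edei and Bir\'o recur throughout the range: every interval of normalized degrees contains a subinterval that is empty for all large $p$. A useful analogy is Szeg\H{o}'s theorem that a finitely valued sequence with a spectral gap is periodic; see \cite{BSW}.

The proofs have three steps. First, we attach a differential equation to the set. This is Stepanov's method, combined with the `hidden derivatives' of Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ}; see also \cite{HKS}. The idea for this step is theirs. Second, and this is the main new point, we show that on the solution variety of the \emph{minimal} equation Stepanov's inequality is asymptotically an equality. Perturbing the equality, as in the variational method of Szpiro, Ullmo and Zhang \cite{SUZ}, recovers all densities and the degree from the equation. There are only countably many equations, and this gives quantization. Third, quantized correlations force uniformity.

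We do not obtain a classification. We expect that a set of nullity at least $\eps p$ is, up to boundedly many points, defined by splitting conditions in a cover of the line of bounded complexity. We also expect that the only limit points of $\lambda(A)/p$ are $0,1,\frac12,\frac13,\dots$. Both statements remain unproved. Our $o(\cdot)$ terms come from a compactness argument, and we give no rates.


\section{Tame polynomials}
We first place null sets and lacunary polynomials in a common setting. Put $\tau=X^p-X$. As in \cite{KMNS}, the \emph{range sum} of $f\in\F_p[X]$ is the sum of the values $f(a)$ over $a\in\F_p$, each read as an integer in $\{0,\dots,p-1\}$.

\begin{defn}
A polynomial $f\in\F_p[X]$ of degree less than $p$ is \emph{$K$-tame} if it takes at most $K$ values on $\F_p$, or if its range sum is at most $Kp$.
\end{defn}

\begin{ex}\label{ex: null}
Let $A\neq\{0\}$, put $\sigma_j=\sum_{a\in A}a^j$, and consider
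\[f_A=-\sum_{j=1}^{p-1}\sigma_j\,X^{p-1-j}.\]
For $b\neq0$, the sum $\sum_{j=1}^{p-1}(a/b)^j$ equals $-1$ if $a=b$, and $0$ otherwise. So $f_A$ agrees with $1_A$ on $\F_p^*$, and its range sum is at most $2p$. We have $\lambda(A)\leq p-2$, and Newton's identities show that the first non-zero $\sigma_j$ has index $\lambda(A)+1$. Hence
\[\deg f_A=p-2-\lambda(A).\]
\end{ex}

\begin{ex}\label{ex: lac}
Let $P=X^p+g=\prod_a(X-a)^{m_a}$, where $1\leq\deg g<p$. Then
\[f=-\tau\,\frac{P'}{P}=\sum_{a\in\F_p} m_a\big(1-(X-a)^{p-1}\big)\]
has degree $\deg g-1$, and $f(a)=m_a<p$. Its range sum is $p$.
\end{ex}

\begin{ex}
A subgroup of index $m$ in $\F_p^*$ has nullity $(p-1)/m-1$. There are many further examples. Let $q\in\F_p[Y]$ have degree $m\geq1$. The sum $\sum_y q(y)^j$ vanishes for $jm<p-1$, so
\[\prod_{y\in\F_p}(X-q(y))=X^p+g,\qquad \deg g\leq p-(p-1)/m.\]
Similarly, if $q$ permutes $\F_p$ and fixes $0$, then it maps $\lambda$-null sets to $\lfloor\lambda/m\rfloor$-null sets.
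\end{ex}

It is convenient to pass to a limit. Take primes $p_n\to\infty$ and a non-principal ultrafilter on the indices. Limits, and the phrase `for most $n$', refer to this ultrafilter. The ultraproduct $\K$ of the fields $\F_{p_n}$ is an uncountable field of characteristic $0$.

Let $\R$ be the ring of sequences $g=(g_n)$, where $g_n\in\F_{p_n}[X]$ has degree $O(p_n)$. Two sequences are identified if they agree for most $n$. Then $\R$ is a domain containing $\K$. Put
\[\delta(g)=\lim\frac{\deg g_n}{p_n},\qquad \delta(0)=-\infty.\]
We have $\delta(gh)=\delta(g)+\delta(h)$ and $\delta(g+h)\leq\max\{\delta(g),\delta(h)\}$.

For $f\in\R$ and $s=(s_n)\in\K$, the \emph{level set} of $f$ at $s$ is the sequence of sets $\{a\in\F_{p_n}: f_n(a)=s_n\}$. Let $\mu_f(s)$ be its limiting density. Clearly $\sum_s\mu_f(s)\leq1$.

\begin{defn}
Let $k\subseteq\K$ be a finitely generated field. We say that $f\in\R$ is \emph{admissible} over $k$ if $\delta(f)<1$, if $\sum_{s\in k}\mu_f(s)=1$, and if the entropy $H(f)=-\sum_s\mu_f(s)\log\mu_f(s)$ is finite.
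\end{defn}

A sequence $f$ of $K$-tame polynomials with $\delta(f)<1$ is admissible. Indeed, suppose that most terms take at most $K$ values. Then we let $k$ be generated by the limits of these values, and $H(f)\leq\log K$. Otherwise most terms have range sum at most $Kp_n$. By Markov's inequality, $\mu_f$ is then a probability measure on the non-negative integers, and its mean is at most $K$. So we can take $k=\Q$, and comparison with a geometric distribution gives $H(f)\leq1+\log(K+1)$.

\begin{lem}\label{lem: pair}
Let $f,g\in\R$ be admissible. The intersection of a level set of $f$ with a level set of $g$ is, up to a set of limiting density $0$, a level set of an admissible element.
\end{lem}

\begin{proof}
Choose a field $k$ that serves for both $f$ and $g$, and that contains the two levels. Let $\mu(s,t)$ be the limiting density of $\{f=s,\ g=t\}$. This is a probability measure on $k\times k$ with marginals $\mu_f$ and $\mu_g$, so its entropy is finite.

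Take $c\in\K$ transcendental over $k$. The elements $s+ct$ are distinct, and $\mu_{f+cg}(s+ct)\geq\mu(s,t)$. The total mass is at most $1$, so equality holds for all $s,t\in k$. Thus $f+cg$ is admissible over $k(c)$, and it has the required level set.
\end{proof}


\section{The differential equation}
For $f\in\F_p[X]$ and $0\leq j<p$, consider the polynomials
\[\phi_j=\sum_{i=0}^j\frac{f^{(i)}\,\tau^i}{i!}.\]
Thus $\phi_0=f$. They are a global form of the reverse Taylor expansion used in \cite{BCPZZ}.

\begin{lem}\label{lem: phi}
For $j<p-1$, the following hold.
\begin{itemize}
\item[(i)] $\deg\phi_j\leq\deg f+jp$.
\item[(ii)] For each $a\in\F_p$, the polynomial $\phi_j-f(a)$ is divisible by $(X-a)^{j+1}$.
\item[(iii)] $\tau\,\phi_j'=(j+1)(\phi_{j+1}-\phi_j)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is clear. Since $\tau'=-1$, the derivative telescopes to $\phi_j'=f^{(j+1)}\tau^j/j!$. This gives (iii). It also shows that $\phi_j'$ vanishes to order $j$ at $a$. As $\phi_j(a)=f(a)$ and $j<p$, part (ii) follows.
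\end{proof}

Now let $f\in\R$ be admissible over $k$, and write $\mu=\mu_f$. The elements $\phi_j\in\R$ are defined for all $j\geq0$.

Let $\Pol_J=k[Y_0,\dots,Y_J]$, and give $Y_j$ the weight $j+1$. Let $\Pol_J(M)$ be the span of the monomials of weight at most $M$. For $s\in k$, let $\m_s(M)$ be the span of the products
\[\prod_j(Y_j-s)^{\alpha_j},\qquad \sum_j(j+1)\alpha_j\geq M.\]
This is an ideal, and $\m_s(M)\,\m_s(N)\subseteq\m_s(M+N)$.

The substitution $Y_j\mapsto\phi_j$ maps $\Pol_J$ onto the ring $R_J=k[\phi_0,\dots,\phi_J]$. We write $V_J(M)$ for the image of $\Pol_J(M)$, and $\ell_{J,s}(M)$ for the codimension in $R_J$ of the image of $\m_s(M)$. Dimensions are over $k$. Finally, for $w:k\to[0,\infty)$ we put $\mu(w)=\sum_s\mu(s)w(s)$.

\begin{lem}[Stepanov's inequality]\label{lem: step}
Let $w:k\to[0,\infty)$ have finite support. Let $W\subseteq R_J$ be a subspace on which $\delta<\mu(w)M$. Then
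\[\dim W\leq\sum_s\ell_{J,s}\big(w(s)M\big).\]
\end{lem}

\begin{proof}
Otherwise some non-zero $g\in W$ lies in the image of $\m_s(w(s)M)$ for every $s$ in the support of $w$. By Lemma~\ref{lem: phi}(ii), for most $n$ the polynomial $g_n$ vanishes to order at least $w(s)M$ at every point of the level set at $s$. These finitely many level sets are disjoint for most $n$. Counting roots gives $\delta(g)\geq\mu(w)M$, a contradiction.
\end{proof}

\begin{thm}\label{thm: ode}
Let $0<\eps<1$, and let $f$ be admissible over $k$, with $\delta(f)\leq1-\eps$ and entropy $H$. If $r\geq4^{H/\eps}$, then $\phi_0,\dots,\phi_{r-1}$ are algebraically dependent over $k$.
\end{thm}

\begin{proof}
Suppose that they are independent. Note that $r\geq4^H\geq2H$. Put
\[w(s)=\max\{0,\ 1+r^{-1}\log\mu(s)\}.\]
Then $w$ has finite support, $w(s)^r\leq\mu(s)$, and $\mu(w)\geq1-H/r$.

Let $W$ be the span of the monomials $\prod\phi_j^{\alpha_j}$ with $\sum(j+1-\eps)\alpha_j<\mu(w)M$. By Lemma~\ref{lem: phi}(i), we may apply Lemma~\ref{lem: step} to $W$, with $J=r-1$. Counting lattice points in simplices and letting $M\to\infty$, we obtain
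\[\frac{\mu(w)^r}{\prod_{j<r}(j+1-\eps)}\leq\frac{\sum_sw(s)^r}{\prod_{j<r}(j+1)}\leq\frac{1}{\prod_{j<r}(j+1)}.\]
Now $\mu(w)^r\geq4^{-H}$, because $1-y\geq4^{-y}$ on $[0,\frac12]$. Also
\[\prod_{j<r}\frac{j+1}{j+1-\eps}\geq\prod_{j<r}\Big(1+\frac1{j+1}\Big)^{\eps}=(r+1)^\eps.\]
Hence $(r+1)^\eps\leq4^H$, which contradicts the choice of $r$.
\end{proof}

\begin{defn}
The \emph{order} of $f$ over $k$ is the least $d$ for which $\phi_0,\dots,\phi_d$ are algebraically dependent over $k$. The \emph{minimal equation} of $f$ is the irreducible $Q\in k[Y_0,\dots,Y_d]$, unique up to a scalar, with $Q(\phi_0,\dots,\phi_d)=0$.
\end{defn}

If $f\notin\K$, then $f$ is transcendental over $k$, so $d\geq1$.

\begin{lem}\label{lem: determined}
All $\phi_j$ lie in $k(\phi_0,\dots,\phi_d)$. For every $J$, the kernel of $\Pol_J\to R_J$ depends only on $k$ and $Q$.
\end{lem}

\begin{proof}
The derivation $\theta=\tau\,d/dX$ of the fraction field of $\R$ kills $k$. Applying it to the minimal equation, we get from Lemma~\ref{lem: phi}(iii) that
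\[\sum_{j=0}^d(j+1)(\phi_{j+1}-\phi_j)\,\frac{\partial Q}{\partial Y_j}(\phi_0,\dots,\phi_d)=0.\]
The partial derivative with $j=d$ does not vanish at $(\phi_0,\dots,\phi_d)$, by minimality and because $k$ has characteristic $0$. So $\phi_{d+1}$ is a rational function of $\phi_0,\dots,\phi_d$, given by a formula that involves only $Q$. It follows that $\theta$ preserves the field $k(\phi_0,\dots,\phi_d)$, and acts on it in a way determined by $Q$. This field is the function field of $Q=0$. The remaining $\phi_j$ are obtained from $\phi_{j+1}=\phi_j+\theta\phi_j/(j+1)$.
\end{proof}


\section{The rigidity theorem}
Our main result is the following.

\begin{thm}[Rigidity]\label{thm: rigid}
Let $f$ and $\tilde f$ be non-constant and admissible over $k$ and $\tilde k$, possibly for different primes and ultrafilters. Assume that an isomorphism $s\mapsto\tilde s$ from $k$ to $\tilde k$ carries the minimal equation of $f$ to that of $\tilde f$. Then
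\[\delta(f)=\delta(\tilde f),\qquad\mu_f(s)=\mu_{\tilde f}(\tilde s)\quad\textrm{for all } s\in k.\]
\end{thm}

Stepanov's inequality says that a polynomial of low degree is determined by its jets along the level sets. The proof of Theorem~\ref{thm: rigid} rests on an approximate converse: at a slightly higher degree, all jets can be prescribed. This converse takes place in the free ring $\Pol_J$.

\begin{lem}[Interpolation]\label{lem: interp}
Let $S\subseteq k$ be finite, and let $\eta>0$. For every sufficiently large $J$ there is a constant $C$ such that, for all $M\geq0$, the natural map
\[\Pol_J\big((1+\eta)M+C\big)\longrightarrow\prod_{s\in S}\Pol_J/\m_s(M)\]
is surjective.
\end{lem}

\begin{proof}
Fix an integer $r\geq1/\eta$. Let $J>r$ be so large that $|S|(r+1)\leq\eta(J+1)$, and put $C=|S|(r+1)$. For $r<j\leq J$, put $U_j=Y_j-Y_{j-1}$, and let $\mathfrak u$ be the ideal generated by these elements.

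We first interpolate modulo $\mathfrak u$. We claim that, given $N>0$ and polynomials $(g_s)_{s\in S}$, there is $G\in\Pol_J((1+\eta)N+C)$ with
\begin{align}\label{eq: modu}
G\equiv g_s\mod\m_s(N)+\mathfrak u\qquad\textrm{for all } s\in S.
\end{align}
Put $e=\lceil N/(J+1)\rceil$. Modulo $\mathfrak u$, the variables $Y_r,\dots,Y_J$ coincide. As $(Y_J-s)^e\in\m_s(N)$, we get
\[(Y_r-s)^e\in\m_s(N)+\mathfrak u\qquad\textrm{for all } s\in S.\]
By linearity, we may assume that $g_t=0$ for all $t\neq s$, and that $g_s=T\,q(Y_r)$. Here $q$ is a univariate polynomial, and $T$ is a monomial in $Y_0-s,\dots,Y_{r-1}-s$ of weight less than $N$. By the Chinese remainder theorem, there is $q^*$ of degree less than $|S|e$ with
\[q^*\equiv q\bmod(Y_r-s)^e,\qquad q^*\equiv0\bmod(Y_r-t)^e\quad\textrm{for } t\in S\setminus\{s\}.\]
Then $G=T\,q^*(Y_r)$ satisfies \eqref{eq: modu}. Its weight is at most $N+|S|e(r+1)\leq(1+\eta)N+C$, and the claim is proved.

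Next we remove $\mathfrak u$. Observe that $U_j\in\m_s(j)$ for \emph{every} $s$, while $U_j$ has weight $j+1\leq(1+\eta)j$. For a monomial $U^\beta=\prod U_j^{\beta_j}$, write $|\beta|=\sum j\beta_j$. Then
\[U^\beta\in\Pol_J\big((1+\eta)|\beta|\big)\cap\bigcap_{s\in S}\m_s(|\beta|).\]
We show, by descending induction on $|\beta|$, that every tuple $(U^\beta g_s)_{s\in S}$ lies in the image of our map. If $|\beta|\geq M$, then the tuple is zero. Otherwise, take $G$ from \eqref{eq: modu} with $N=M-|\beta|$. Then $U^\beta G$ lies in $\Pol_J((1+\eta)M+C)$, and
\[U^\beta g_s-U^\beta G\in\m_s(M)+U^\beta\mathfrak u\qquad\textrm{for all } s\in S.\]
So the error is a sum of tuples of the form $(U^\beta U_jh_s)_{s\in S}$, and these lie in the image by induction. The case $\beta=0$ is the lemma.
\end{proof}

Let $f$ be non-constant and admissible, of order $d$. Passing to the quotient $R_J$ in Lemma~\ref{lem: interp}, we get for large $J$ that
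\begin{align}\label{eq: reverse}
\sum_{s\in S}\ell_{J,s}(M)\leq\dim V_J\big((1+\eta)M+C\big).
\end{align}

We recall a standard fact about a non-zero graded quotient of a polynomial ring with positive integer weights. The total dimension of its components of degree at most $M$ is asymptotic to $cM^e$, where $c>0$ and $e$ is the Krull dimension. We apply this to the graded rings associated with our filtrations of $R_J$. For $J\geq d$, the domain $R_J$ has transcendence degree $d$, by Lemma~\ref{lem: determined}. Hence
\[\dim V_J(M)\sim v_JM^d\qquad (M\to\infty)\]
for some $v_J>0$. By \eqref{eq: reverse}, the exponent for $\ell_{J,s}$ is at most $d$ when $J$ is large. So we can define
\[\nu_J(s)=\lim_{M\to\infty}\frac{\ell_{J,s}(M)}{\dim V_J(M)}\in[0,\infty).\]
By Lemma~\ref{lem: determined}, the numbers $v_J$ and $\nu_J(s)$ depend only on $k$ and on the minimal equation.

\begin{thm}[Density formula]\label{thm: density}
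For every $s\in k$, we have $\mu_f(s)=\lim_{J\to\infty}\nu_J(s)$.
\end{thm}

\begin{proof}
By \eqref{eq: reverse}, $\limsup_J\sum_{s\in S}\nu_J(s)\leq1$ for every finite $S\subseteq k$. As $k$ is countable, it suffices to show that every pointwise limit $\nu$ of a subsequence of $(\nu_J)$ equals $\mu=\mu_f$. Such a limit satisfies $\sum_s\nu(s)\leq1$.

Since $\delta(\phi_j)\leq j+1$, we have $\delta\leq M$ on $V_J(M)$. Let $w\geq0$ be finitely supported, with $\mu(w)>0$. Apply Lemma~\ref{lem: step} to $W=V_J(\mu(w)M-1)$. Letting first $M$, and then $J$, tend to infinity gives
\[\mu(w)^d\leq\sum_s\nu(s)\,w(s)^d.\]
By monotone convergence, this holds for all bounded $w\geq0$.

Fix $s\in k$ and a real number $t$ with $|t|<1$. Take $w=1+t$ at $s$, and $w=1$ elsewhere. As $\mu$ has total mass $1$, we obtain
\[\big(1+t\mu(s)\big)^d\leq1+\nu(s)\big((1+t)^d-1\big).\]
The two sides agree at $t=0$, so their derivatives agree there too. Thus $\mu(s)=\nu(s)$.
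\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: rigid}]
The assertion about densities follows from Theorem~\ref{thm: density}. Denote the common distribution by $\mu$, and put $\rho=\delta(f)$ and $\tilde\rho=\delta(\tilde f)$.

By Lemma~\ref{lem: determined}, we may identify the rings $R_J$ of $f$ and of $\tilde f$, together with their generators. The ring $R_J$ then carries two degree functions, $\delta$ and $\tilde\delta$. Put
\[D(M)=\{g\in R_J:\delta(g)\leq M\},\qquad\tilde D(M)=\{g\in R_J:\tilde\delta(g)\leq M\}.\]
Both spaces contain $V_J(M)$. We first show that they are not much larger.

Let $S\subseteq k$ be finite, with $\mu(S)>0$. Use Lemma~\ref{lem: step} with $w=\mu(S)^{-1}1_S$, and with $M+1$ in place of $M$. This gives
\[\limsup_{M\to\infty}\frac{\dim D(M)}{v_JM^d}\leq\mu(S)^{-d}\sum_{s\in S}\nu_J(s),\]
and the same bound holds for $\tilde D$. Let $\eta>0$. By Theorem~\ref{thm: density}, we can choose $S$, and then $J$, so that the right-hand side is at most $1+\eta$.

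For a positive integer $M$, the space $D(M)$ contains both
\[V_J(M)\qquad\textrm{and}\qquad\phi_0^M\,V_J\big((1-\rho)M\big).\]
If $\phi_0^Mh$ lies in $V_J(M)$, then $\tilde\delta(h)\leq(1-\tilde\rho)M$. So the intersection of the two subspaces has dimension at most $\dim\tilde D((1-\tilde\rho)M)$. Therefore
\[\dim D(M)\geq\dim V_J(M)+\dim V_J\big((1-\rho)M\big)-\dim\tilde D\big((1-\tilde\rho)M\big).\]
Divide by $v_JM^d$, and let $M\to\infty$. We get
\[1+\eta\geq1+(1-\rho)^d-(1+\eta)(1-\tilde\rho)^d.\]
Since $\eta$ is arbitrary and $d\geq1$, it follows that $\tilde\rho\leq\rho$. By symmetry, $\tilde\rho=\rho$.
\end{proof}

\begin{ex}
Let $f=X^{(p-1)/2}$. Then $f^2=1+\tau/X$ and $f'=-f/(2X)$, so the minimal equation is $2\phi_1=3\phi_0-\phi_0^3$. Here $R_J=\Q[f]$, and $\phi_j$ is a polynomial of degree $2j+1$ in $f$. Hence $v_J=(2J+1)/(J+1)$. The image of $\m_{\pm1}(M)$ is generated by $(f\mp1)^M$. So $\nu_J(\pm1)=(J+1)/(2J+1)$, which tends to $\frac12$, the density of the quadratic residues.
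\end{ex}


\section{Quantization}
Up to isomorphism, there are countably many finitely generated fields. Each of them carries countably many equations. Theorem~\ref{thm: rigid} therefore has the following consequence.

\begin{cor}\label{cor: countable}
There is a countable set $\mathcal C\subseteq[0,1]$, independent of the primes and of the ultrafilter, with the following property. For every non-zero admissible $f$, the degree $\delta(f)$ and all the densities $\mu_f(s)$ lie in $\mathcal C$.
\end{cor}

We put $0$ and $1$ in $\mathcal C$, which takes care of the constants.

\begin{thm}\label{thm: quant}
Fix $K$. The limit points of $(\deg f)/p$, for non-zero $K$-tame polynomials $f\in\F_p[X]$, form a countable compact set. For each $\eps>0$, so do the limit points of the densities of the level sets, subject to $\deg f\leq(1-\eps)p$.
\end{thm}

\begin{proof}
A set of limit points is closed. A limit point of the first kind is either $1$, or it is $\delta(f)$ for an admissible $f$. A limit point of the second kind is $\mu_f(s)$ for an admissible $f$. Now apply Corollary~\ref{cor: countable}.
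\end{proof}

A countable compact set can be covered by finitely many open intervals of arbitrarily small total length. For large $p$, these intervals contain all the ratios $(\deg f)/p$. So only $o(p)$ degrees occur. In view of Examples~\ref{ex: null} and~\ref{ex: lac}, this proves Theorem~\ref{thmN} and the first assertion of Theorem~\ref{thmL}.

In these two cases the limit points can accumulate only to a bounded depth. Write $\Lambda^{(j)}$ for the $j$-th derived set of $\Lambda\subseteq[0,1]$.

\begin{thm}
Let $\Lambda$ be the set of limit points of $(\deg f)/p$, for non-constant $f$ with $\deg f<p$ and range sum at most $Kp$. Put $H=1+\log(K+1)$, and let $0<\eps<1$. Then $\Lambda^{(j)}\subseteq(1-\eps,1]$ for all $j\geq4^{H/\eps}$.
\end{thm}

\begin{proof}
We show that every $\rho<1$ in $\Lambda^{(j)}$ is realized by a sequence of such polynomials whose order over $\Q$ exceeds $j$. Theorem~\ref{thm: ode} then finishes the proof. The case $j=0$ is clear.

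Let $\rho<1$ be a limit of points $\rho_i\neq\rho$ of $\Lambda^{(j)}\cap[0,1)$. Realize $\rho_i$ by a sequence $F_i$ of order greater than $j$. Enumerate the polynomials in $\Z[Y_0,Y_1,\dots]$, viewed as equations in the $\phi$'s. Choose a term $g_i$ of $F_i$, over a prime $p\geq i$, such that
\begin{itemize}
\item[$\bullet$] $(\deg g_i)/p$ is within $1/i$ of $\rho_i$;
\item[$\bullet$] among the first $i$ equations, $g_i$ satisfies exactly those that $F_i$ satisfies.
\end{itemize}
The sequence $g=(g_i)$ is admissible over $\Q$, and $\delta(g)=\rho$. Its minimal equation $Q$ is satisfied by $F_i$ for most $i$. For such an $i$, the order of $F_i$ is at most that of $g$. If the orders were equal, then $Q$ would be the minimal equation of $F_i$, and Theorem~\ref{thm: rigid} would give $\rho_i=\rho$. So the order of $g$ exceeds $j+1$.
\end{proof}


\section{Uniformity}
For a real function $\varphi$ on a finite abelian group, we write $\E\varphi$ for its mean, and we put $\widehat\varphi(\chi)=\E\,\varphi\bar\chi$ and $\Delta_b\varphi=\varphi\cdot\varphi(\cdot+b)$. The Gowers norms are defined by
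\[\|\varphi\|_{U^1}=|\E\varphi|,\qquad\|\varphi\|_{U^{m+1}}^{2^{m+1}}=\E_b\|\Delta_b\varphi\|_{U^m}^{2^m}.\]
Recall that $\|\varphi\|_{U^2}^4=\sum_\chi|\widehat\varphi(\chi)|^4$. See \cite[Ch.~11]{TV} for their basic properties.

\begin{thm}\label{thm: unif}
Given $K$, $m\geq2$, and $\eps,\eta>0$, there is $N$ such that the following holds for all primes $p\geq N$. Let $A\subseteq\F_p$ be a level set of a $K$-tame polynomial of degree at most $(1-\eps)p$. Then
\begin{itemize}
\item[(i)] $\|1_A-|A|/p\|_{U^m}\leq\eta$;
\item[(ii)] $\big|\sum_{a\in A}\chi(a)\big|\leq\eta p$ for every multiplicative character $\chi$ of order at least $N$.
\end{itemize}
\end{thm}

Characters of bounded order must be excluded in (ii), as subgroups show. The passage from countability to uniformity is made by the next lemma, which we prove in the Appendix.

\begin{lem}\label{lem: ivp}
Let $G_n$ be finite abelian groups, let $\varphi_n:G_n\to[0,1]$, and put $r_n(b)=\E\Delta_b\varphi_n$. Assume that there is a countable set containing $\lim r_n(b_n)$ for every choice of $b_n\in G_n$. Then $\lim\widehat\varphi_n(\chi_n)=0$ whenever the orders of the characters $\chi_n$ tend to infinity.
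\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm: unif}]
A sequence of counterexamples would give a level set of an admissible element. So it suffices to show that, for such level sets, the quantities in (i) and (ii) tend to $0$, the latter after division by $p$.

Let $\varphi=(\varphi_n)$ be the indicator of a level set of an admissible $f$, and let $b\in\K$. The element $f(X+b)$ is admissible, and so is $f(bX)$ if $b\neq0$. By Lemma~\ref{lem: pair} and Corollary~\ref{cor: countable}, all limits of additive and of multiplicative autocorrelations of $\varphi$ lie in $\mathcal C$. Lemma~\ref{lem: ivp}, applied to the groups $\F_{p_n}^*$, gives (ii). Every non-trivial character of the additive group $\F_{p_n}$ has order $p_n$. So the same lemma gives
\begin{align}\label{eq: fourier}
\lim\max_{\chi\neq1}|\widehat\varphi_n(\chi)|=0.
\end{align}
By Parseval's identity, this proves (i) for $m=2$.

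Let $\mathcal F$ be the real span of all such indicators. We work modulo bounded sequences that tend to $0$ in $L^1$; these do not affect limits of Gowers norms. The space $\mathcal F$ contains the constants, and it is closed under translations. By Lemma~\ref{lem: pair}, it is closed under products. We prove by induction on $m\geq 2$ that
\[\lim\|\varphi-\E\varphi\|_{U^m}=0\qquad\textrm{for all }\varphi\in\mathcal F.\]
The case $m=2$ follows from the above by linearity.

For the inductive step, we may assume that $\lim\E\varphi=0$. For every $b\in\K$, we have $\Delta_b\varphi\in\mathcal F$. Choosing each $b_n$ to be the worst shift, we deduce from the inductive hypothesis that
\[\|\Delta_b\varphi_n\|_{U^m}=|\E\Delta_b\varphi_n|+o(1)\]
uniformly in $b\in\F_{p_n}$. Moreover, $\E_b|\E\Delta_b\varphi_n|^2=\|\varphi_n\|_{U^2}^4$ tends to $0$. As $\varphi$ is bounded, the recursive definition gives $\lim\|\varphi_n\|_{U^{m+1}}=0$.
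\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmU} and~\ref{thmL}]
In Example~\ref{ex: lac}, the set of roots is the complement of a level set of $f$. In Example~\ref{ex: null}, the set $A$ differs from a level set of $f_A$ in at most one point. So Theorem~\ref{thm: unif} gives uniformity in both cases.

The assertions about intervals and progressions are standard consequences \cite{TV}. For the sumset, let $\alpha,\beta,\gamma$ be the densities of $A$, of $B$, and of the complement $C$ of $A+B$. Note that $\alpha\geq\lambda(A)/p\geq\eps$. The equation $a+b=c$ has no solutions in $A\times B\times C$. Fourier expansion and the Cauchy--Schwarz inequality give
\[\alpha\beta\gamma\leq\sqrt{\beta\gamma}\ \max_{\chi\neq1}|\widehat{1_A}(\chi)|.\]
By \eqref{eq: fourier}, it follows that $\gamma=o(1)$.
\end{proof}

For comparison, the structured Cauchy--Davenport inequality of \cite{Ni} says that either $\lambda(A+B)\geq\min\{\lambda(A),\lambda(B)\}$, or $|A+B|\geq|A|+|B|+\lambda(A+B)$. In the range of Theorem~\ref{thmU}, the nullity of a single summand already makes the sumset almost the whole field.

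\begin{rem}
In Theorem~\ref{thm: unif}, the constant $\eps$ cannot be replaced by $c/\log p$ for small $c>0$. Take an interval $I$ with $(p-1)/2$ elements, and put $\lambda=\lfloor p/(10\log p)\rfloor$. For large $p$, at least $e^{p/5}$ subsets of $I$ share their size and their first $\lambda$ power sums modulo $p$. Two of them differ in at least $p/100$ points. The difference of their indicators is given by a three-valued polynomial of degree at most $p-2-\lambda$. Its support lies in $I$ and has density at least $1/100$, so its zero set is not uniform.

Primality is also needed. Additive subgroups of fixed index in a large field of fixed characteristic have nullity proportional to the size of the field \cite{Ni}, and they are not uniform.
\end{rem}


\section*{Appendix: an intermediate value principle}
Up to a small error in $L^2$, an autocorrelation is almost periodic. If it avoids a value, then it cannot oscillate across that value along a character of large order. A related discrete intermediate value argument appears in the work of Green and Konyagin \cite{GK}.

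\begin{proof}[Proof of Lemma~\ref{lem: ivp}]
We drop the index $n$ where possible. Let $\alpha$ be a real number outside the countable set. Choosing $b_n$ to minimize $|r_n(b)-\alpha|$, we find $\gamma>0$ such that, for most $n$,
\[|r(b)-\alpha|\geq\gamma\qquad\textrm{for all } b\in G.\]
Let $T=\{b:r(b)>\alpha\}$. We claim that $\lim\widehat{1_T}(\chi)=0$.

The claim implies the lemma. Indeed, the permitted values of $\alpha$ are dense. So, to any fixed accuracy, $r$ is uniformly approximated by a fixed linear combination of such indicators. Hence $\widehat r(\chi)=|\widehat\varphi(\chi)|^2$ tends to $0$.

To prove the claim, list the characters $\psi_1,\psi_2,\dots$ of $G$ so that the numbers $a_i=|\widehat\varphi(\psi_i)|^2$ are non-increasing. Then $r=\sum a_i\psi_i$ and $\sum a_i\leq1$. The limits $c_i=\lim a_i$ also satisfy $\sum c_i\leq1$. Fix $m$ with $\sum_{i>m}c_i<\gamma/8$.

By the pigeonhole principle, the Bohr set
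\[B=\{b\in G:|\psi_i(b)-1|\leq\gamma/4\textrm{ for all } i\leq m\}\]
has density at least some $\beta\in(0,1]$ that depends only on $m$ and $\gamma$. The order of $\chi$ tends to infinity, so the set where $|\chi-1|<\beta$ has density at most $\beta/2+o(1)$. Thus, for most $n$, there is $b\in B$ with $|\chi(b)-1|\geq\beta$.

Fix $N>m$, and write $r=r'+r''$, where $r'=\sum_{i\leq N}a_i\psi_i$. For most $n$ we have
\[\sup_x|r'(x+b)-r'(x)|\leq\frac\gamma4+2\sum_{m<i\leq N}a_i\leq\frac\gamma2,\qquad\E|r''|^2=\sum_{i>N}a_i^2\leq\frac1N.\]
Suppose that exactly one of $x$ and $x+b$ lies in $T$. Then $|r(x+b)-r(x)|\geq2\gamma$, and so $|r''(x+b)-r''(x)|\geq\gamma$. By Chebyshev's inequality, the proportion of such $x$ is at most $4/(N\gamma^2)$. Therefore
\[\beta\,|\widehat{1_T}(\chi)|\leq|\chi(b)-1|\,|\widehat{1_T}(\chi)|\leq\E_x|1_T(x+b)-1_T(x)|\leq\frac4{N\gamma^2}.\]
Neither $\beta$ nor $\gamma$ depends on $N$. Letting $N\to\infty$ proves the claim.
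\end{proof}


\end{document}
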